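# The factor $k^{k/2}$ in integer programming with $k$ constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop, Pilipczuk and Wrochna proved that, under ETH, integer programs with a $0/1$ matrix of $k$ rows cannot be solved in time $2^{o(k\log k)}$. The best known algorithm takes time $k^{(1/2+o(1))k}$. We show that the constant $1/2$ is optimal under the Log-Set Cover Conjecture. For monotone circuits we show that it is optimal unconditionally. For entries up to a polynomially bounded $\Delta$, the corresponding tight bound is $(\Delta\sqrt k)^k$. We also exclude time $2^{o(k\log k)}$ under the $k\times k$ Clique Hypothesis, and under the exponential hardness of Subset Sum. None of these results assumes ETH, whose refutation was recently announced. The main tool is an elementary factorization of sparse matrices, based on lines in an affine plane.

## 1. Introduction

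*ILP Feasibility* asks, given $A\in\mathbb Z^{k\times\ell}$ and $b\in\mathbb Z^k$, whether $Ax=b$ has a solution $x\in\mathbb N^\ell$. Throughout, $\Delta$ bounds the absolute values of the entries of $A$, and $|I|$ is the input length. All unknowns range over $\mathbb N=\{0,1,\dots\}$. Logarithms are binary, and $O^*$ hides factors polynomial in the input length.

### Previous results

Eisenbrand and Weismantel [EW] gave an algorithm with parameter dependence $(k\Delta)^{O(k)}$. Jansen and Rohwedder [JR] improved the running time to $O(\Delta\sqrt k)^k\,|I|^{O(1)}$. For $0/1$ matrices this is $k^{(1/2+o(1))k}|I|^{O(1)}$.

The main theorem of Knop, Pilipczuk and Wrochna [KPW] excludes time $2^{o(k\log k)}$ under the Exponential Time Hypothesis (ETH), for $0/1$ matrices with $\ell,\|b\|_\infty=O(k\log k)$. It is still the reference lower bound for the dependence on $k$; see, for example, [DDH+]. It has two limitations.

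First, it does not determine the constant in the exponent. The lower bound of [JR], based on the Strong ETH, determines the exponent of $\Delta$ for each fixed $k$. It says nothing about the factor $k^{k/2}$.

Second, subexponential algorithms for 3-SAT were announced in October 2026 [Ope, Cla]. If they are correct, both lower bounds are vacuous. Molter's survey [Mol] of bounds recoverable from $\mathrm{FPT}\ne\mathrm W[1]$ lists, for this problem, only the exclusion of time $2^{o(k)}|I|^{O(1)}$, with an effective little-$o$.

We use two conjectures that the announced algorithms leave open; see [CMZ, Mol] for their status.

* **Log-Set Cover Conjecture** (Krauthgamer and Trabelsi [KT]). For every $\delta>0$, Set Cover with $n$ elements and sets of size $O(\delta^{-1}\log n)$ has no $O^*(2^{(1-\delta)n})$-time algorithm.
* **$k\times k$ Clique Hypothesis** (Szeider [Sze]). No $2^{o(v\log v)}$-time algorithm decides whether a graph on a $v\times v$ grid has a clique with one vertex in each row. This is implied by ETH [LMS].

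### New results

The first theorem matches the exponent of the algorithm of [JR].

**Theorem 1.** *Fix a rational $\alpha\ge0$ and $0<\varepsilon<1$, and write $\Delta=\lfloor k^\alpha\rfloor$. Suppose ILP Feasibility with $A\in\{0,\dots,\Delta\}^{k\times\ell}$ can be solved in time $(\Delta\sqrt k)^{(1-\varepsilon)k}|I|^{O(1)}$. Then, for some $\gamma>0$, both of the following problems can be solved in time $O^*(2^{(1-\varepsilon/2)n})$:*

*(a) Set Cover with $n$ elements and sets of size at most $n^\gamma$;*

*(b) CNF-SAT with $n$ variables and at most $n^{1+\gamma}$ literal occurrences.*

*In particular, under the Log-Set Cover Conjecture, no algorithm for $0/1$ matrices runs in time $k^{(1/2-\delta)k}|I|^{O(1)}$ for any $\delta>0$.*

For $\alpha=0$ and formulas of linear length, the reduction for (b) produces $\ell,\|b\|_\infty=O(k\log k)$. It therefore also implies the theorem of [KPW].

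The second theorem needs no hypothesis. For fixed $A$ and $b$, define the monotone Boolean function
$$\mathrm{ILP}_{A,b}(y)=1\iff Ax=b\text{ has a solution with }x_j=0\text{ whenever }y_j=0 .$$
A monotone circuit has fan-in two AND and OR gates and may use constants. Such circuits capture dynamic programs that combine table entries by AND and OR, even when the table is designed with full knowledge of $A$ and $b$.

**Theorem 2.** *Fix $\alpha\ge0$ and $\varepsilon>0$, and write $\Delta=\lfloor k^\alpha\rfloor$.*

*(a) For all large $k$ there are $A\in\{0,\dots,\Delta\}^{k\times\ell}$ and $b\in\mathbb N^k$, with $\ell=k^{O(1)}$ and $\|b\|_\infty=O(\Delta k\log k)$, such that every monotone circuit for $\mathrm{ILP}_{A,b}$ has at least $(\Delta\sqrt k)^{(1-\varepsilon)k}$ gates.*

*(b) For all $A\in\{0,\dots,\Delta\}^{k\times\ell}$ and $b\in\mathbb N^k$ with $\ell\le2^{O(k)}$ and $\|b\|_\infty\le k^{O(1)}$, there is a monotone circuit for $\mathrm{ILP}_{A,b}$ with at most $(\Delta\sqrt k)^{(1+o(1))k}$ gates.*

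The third theorem recovers the order $k\log k$ from either of two consequences of ETH.

**Theorem 3.** *Suppose ILP Feasibility with a $0/1$ matrix can be solved in time $2^{o(k\log k)}|I|^{O(1)}$. Then the $k\times k$ Clique Hypothesis fails, and Subset Sum with $n$ numbers of $O(n)$ bits can be solved in time $2^{o(n)}$.*

The instances behind Theorems 1(a), 2 and 3 may have more than $O(k\log k)$ columns. The number is polynomial in $k$ for logarithmic-size Set Cover and in Theorem 2. It is $2^{k^{1-\Omega(1)}}$ in Theorem 3. All reductions are deterministic.

Theorems 1 and 2 rest on a compression theorem. For a nonnegative system $Bx=c$, the textbook dynamic program has $\prod_i(c_i+1)$ states. If the columns are sparse, we convert the system into a $0/1$ system for which $k^{k/2}$ is essentially this number. We write $\mathbf 1$ for an all-ones vector and $J$ for an all-ones matrix.

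**Theorem 4 (compression).** *For every $\varepsilon>0$ there is $0<\gamma<1$ such that the following holds for all large integers $N$. Consider a system*
$$Bx=c,\qquad \mathbf 1^{\mathsf T}x=L,\qquad x\in\mathbb N^\ell, \tag{1}$$
*where $c$ is a positive integer vector and every column of the integer matrix $B$ lies entrywise between $0$ and $c$. Assume that $\sum_i\log(c_i+1)\le N$, and that all entries of $c$ and all column sums of $B$ are at most $N^\gamma$. Let $1\le\Delta\le2^{N^\gamma}$ be an integer.*

*In time polynomial in $N$ and the input length, one can compute $A\in\{0,\dots,\Delta\}^{k\times(\ell+t)}$ and $b\in\mathbb N^k$ with*
$$t\le k\le\frac{(1+\varepsilon)N}{\log(\Delta\sqrt N)},\qquad \|b\|_\infty\le\|c\|_1+\Delta(L+N),$$
*such that projection to the first $\ell$ coordinates is a bijection from the solutions of $Ax'=b$ to those of (1).*

**Techniques and credit.** The new ingredient is Lemma 5. It replaces both the detecting matrices and the bitwise coefficient reduction of [KPW], which together lose a constant factor in the number of rows. We combine it with known ideas:

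* excluding carries by checking a digit sum, as in Cygan et al. [CDL+];
* testing equality with Behrend's spheres [Beh], as in [ALW, ABHS];
* Razborov's approximation method [Raz], with robust sunflowers in the sense of Rossman [Ros].

Our hard monotone function is of the kind used in lifting theorems [GGKS, dRV]. We prove its lower bound directly, because we need the exact constant in the exponent.

## 2. Compression

A union of $a$ lines through a point covers that point $a$ times and every other point at most once. A plane with about $h$ points has only about $R\sqrt h$ lines in $R$ fixed directions. This lets us express entries of size almost $\sqrt h$ through $o(h)$ shared $0/1$ vectors, up to a $0/1$ error.

**Lemma 5.** *Let $h\ge2$, $w,\Delta\ge1$ and $1\le R\le\sqrt h$ be integers. Let $B$ have at most $h$ rows, entries in $\{0,\dots,\Delta R\}$, and at most $w$ nonzero entries per column. In time polynomial in $h$, $w$ and the input length, one can write*
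$$B=\Delta WU-E,$$
*where $W$ and $U$ are $0/1$ matrices, $E$ has entries in $\{0,\dots,\Delta\}$, and $W$ has $t=O(Rw^4\sqrt h\log^2h)$ columns.*

*Proof.* Choose a prime $p$ with $\sqrt h\le p\le2\sqrt h$. Number the rows by distinct integers in $[h]$, and also identify them with distinct points of $\mathbb F_p^2$. Let $\mathcal L$ be the set of the $Rp$ lines with slopes $0,\dots,R-1$. Put $H=\lceil w^2\log h\rceil+1$.

The matrix $W$ has one column for each triple $(\Lambda,f,j)$ with $\Lambda\in\mathcal L$, $1\le f\le H$ and $0\le j<f$. This column is the indicator vector of the rows that lie on $\Lambda$ and whose number is $j$ modulo $f$. Thus $t\le RpH^2$, as required.

Let $B'=\lceil B/\Delta\rceil$, entrywise. Consider a column $a$ of $B'$, with support $S$. We claim that for some $f\le H$ the elements of $S$ are distinct modulo $f$. Otherwise $\operatorname{lcm}(1,\dots,H)$ would divide the product of the positive pairwise differences in $S$. That product is less than $h^{w^2}\le2^{H-1}$, contradicting the classical bound $\operatorname{lcm}(1,\dots,H)\ge2^{H-1}$.

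Fix such an $f$. For each $i\in S$, select the $a_i\le R$ triples $(\Lambda,f,i\bmod f)$ in which $\Lambda$ passes through $i$ and has slope in $\{0,\dots,a_i-1\}$. All selected triples are distinct. Let their indicator vector $u$ be the corresponding column of $U$.

For $i\in S$ we have $(Wu)_i=a_i$. A row $i'\notin S$ is congruent modulo $f$ to at most one $i\in S$, and only one line passes through both $i$ and $i'$. Hence $(Wu)_{i'}\le1$.

So $E'=WU-B'$ is a $0/1$ matrix that vanishes on the support of $B$. Put $E=\Delta E'+(\Delta B'-B)$. The two summands have disjoint supports and entries in $\{0,\dots,\Delta\}$, and $B=\Delta WU-E$. ∎

**Lemma 6.** *Suppose $B=\Delta WU-E$, where $W,U$ are $0/1$ matrices and $E$ has entries in $\{0,\dots,\Delta\}$. Then $x\mapsto(x,Ux)$ is a bijection from the solutions of $Bx=c$, $\mathbf 1^{\mathsf T}x=L$ to the solutions of*
$$\begin{pmatrix}\Delta J-E&\Delta W\\ J-U&I\\ \mathbf 1^{\mathsf T}&0\end{pmatrix}\begin{pmatrix}x\\y\end{pmatrix}=\begin{pmatrix}c+\Delta L\mathbf 1\\ L\mathbf 1\\ L\end{pmatrix}.$$
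*This matrix has entries in $\{0,\dots,\Delta\}$.*

*Proof.* The last row gives $Jx=L\mathbf 1$. The middle block then says $y=Ux$, which is a nonnegative integer vector. The first block then says $\Delta WUx-Ex=c$. ∎

*Proof of Theorem 4.* Assume $\varepsilon\le1$. Put
$$\eta=\varepsilon/10,\qquad\gamma=\eta/10,\qquad R=\lfloor N^{1/2-\eta}\rfloor,\qquad k_0=N/\log(\Delta\sqrt N).$$
For large $N$ we have $N^{1-\gamma}/2\le k_0\le 2N/\log N$.

*Packing the rows.* Split the rows of $B$ greedily into consecutive batches, each maximal subject to $\prod(c_i+1)\le\Delta R$. Every batch except the last has product greater than
$$\frac{\Delta R}{2N^\gamma}\ge\Delta N^{1/2-2\eta}\ge(\Delta\sqrt N)^{1-4\eta}.$$
So there are at most $1+k_0/(1-4\eta)$ batches.

Replace each batch $i_1,\dots,i_s$ by one linear combination of its equations, giving equation $i_j$ the multiplier $\prod_{j'<j}(c_{i_{j'}}+1)$. The new right-hand side is less than $\Delta R$. So are the new coefficients, because every column of $B$ is at most $c$. Also add the single equation $\mathbf 1^{\mathsf T}Bx=\mathbf 1^{\mathsf T}c$, whose coefficients are at most $N^\gamma\le\Delta R$.

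*Packing preserves the solutions.* Suppose $x$ satisfies the new equations, and let $u=Bx\ge0$. Within each batch, $u$ and $c$ represent the same number in the mixed radix $(c_{i_j}+1)_j$.

Whenever $u_{i_j}>c_{i_j}$ with $j<s$, perform a carry: subtract $c_{i_j}+1$ from this digit and add $1$ to the next. A carry preserves the number and strictly decreases the digit sum, since $c_{i_j}\ge1$. By uniqueness of mixed-radix representation, the process ends at $c$. The added equation says that $u$ and $c$ have the same total digit sum. Hence no carry occurs in any batch, and $u=c$.

*Reducing the coefficients.* The packed matrix has $m\le2+k_0/(1-4\eta)\le N$ rows and at most $N^\gamma+1$ nonzero entries per column. Lemma 5 with $h=N$ gives
$$t=O(N^{1-\eta+4\gamma}\log^2N)=O(N^{1-6\gamma}\log^2N)=o(k_0).$$
Lemma 6 now gives a system with $k=m+t+1\le(1+\varepsilon)k_0$ rows. Its right-hand sides are at most $\max(\Delta R,\|c\|_1)+\Delta L$. ∎

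## 3. Encoding constraint satisfaction

Consider a constraint satisfaction problem (CSP) with variables $z_1,\dots,z_v\in\{0,1\}^\beta$ and $r$ constraints. Each constraint $e$ involves at most $q$ variables and is given by a list of allowed tuples. Variable $i$ occurs in $d_i\le d$ constraints, where $d\ge1$.

Let $Q\ge2$ and $s\geq 1$ be integers with
$$Q^{s-2}\ge s2^\beta. \tag{2}$$
The squared Euclidean norm takes at most $sQ^2$ values on $\{0,\dots,Q-1\}^s$. Hence there is an injection $\phi:\{0,1\}^\beta\to\{0,\dots,Q-1\}^s$ whose image lies on one sphere centred at the origin. It can be found by listing all $Q^s$ vectors.

Introduce an unknown $x_{e,\tau}$ for each constraint $e$ and allowed tuple $\tau$. Introduce an unknown $x_{i,a}$ for each variable $i$ and value $a$. Impose
$$\sum_\tau x_{e,\tau}=1\quad\text{for each }e,\qquad\sum_a x_{i,a}=1\quad\text{for each }i. \tag{3}$$
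For each $i$ with $d_i>0$, also impose the $s$ equations
$$\sum_{e\ni i}\sum_\tau x_{e,\tau}\,\phi(\tau_i)+d_i\sum_a x_{i,a}\,\bigl(Q\mathbf 1-\phi(a)\bigr)=d_iQ\mathbf 1. \tag{4}$$

**Lemma 7.** *The solutions of (3)–(4) correspond bijectively to the satisfying assignments $z$. In the solution for $z$, the unknowns $x_{e,z|_e}$ and $x_{i,z_i}$ equal $1$, and all others equal $0$.*

*Proof.* Equations (3) select one allowed tuple for each constraint and one value $z_i$ for each variable. Equation (4) says that $\phi(z_i)$ is the average of the $d_i$ points $\phi(\tau_i)$ given by the selected tuples. All these points lie on one sphere. By strict convexity, (4) holds exactly when every such $\tau_i$ equals $z_i$. ∎

**Proposition 8.** *For every $\varepsilon>0$ there is $\gamma>0$ such that the following holds for all large integers $N$. Suppose*
$$v\beta\le N,\qquad r\le\gamma N,\qquad q,d,\beta\le N^\gamma,\qquad\log(2d)\le\gamma\beta,\qquad1\le\Delta\le2^{N^\gamma}.$$
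*Let $T$ be the total number of allowed tuples. In time polynomial in $N$, $T$ and $2^\beta$, one can construct a system $Ax=b$ with entries of $A$ in $\{0,\dots,\Delta\}$ and*
$$k\le\frac{(1+\varepsilon)N}{\log(\Delta\sqrt N)},\qquad\ell\le T+v2^\beta+k,\qquad\|b\|_\infty\le(2d)^{O_\varepsilon(1)}\Delta N.$$
*Its solutions correspond bijectively to the satisfying assignments. Its unknowns include the $x_{e,\tau}$, with the meaning given in Lemma 7.*

*Proof.* Take an integer $\sigma\ge\max(4,13/\varepsilon)$ and put $\eta=1/\sigma$. Let $\gamma_0$ be the constant of Theorem 4 for accuracy $\eta$. Set
$$\gamma=\min\Bigl(\eta^2,\frac{\gamma_0}{\sigma+3}\Bigr),\qquad Q=(2d)^\sigma,\qquad s=\Bigl\lceil\frac{(1+\eta)\beta}{\log Q}\Bigr\rceil+2.$$
Then $\sigma\le\log Q\le\eta\beta$, and therefore $s\log Q\le(1+4\eta)\beta\le2\beta$. It follows that $s\le2\eta\beta\le2^{\eta\beta}$. This proves (2), and $\phi$ can be found in time $2^{O(\beta)}$.

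Write (3)–(4) as $Bx=c$. Every column lies between $0$ and $c$, and every solution has $\mathbf 1^{\mathsf T}x=r+v$. Since $v\le\gamma N$ and $\log(2dQ)=(1+\eta)\log Q$,
$$\sum_i\log(c_i+1)\le r+v+vs\log(2dQ)\le2\gamma N+(1+\eta)(1+4\eta)N\le(1+8\eta)N.$$
All column sums and right-hand sides are at most
$$1+\max(q,d)\,sQ\le1+2^\sigma N^{(\sigma+2)\gamma}\le N^{\gamma_0}.$$

Apply Theorem 4 with $N'=\lceil(1+8\eta)N\rceil$ and $L=r+v$. The bound on $k$ follows from $(1+\eta)(1+9\eta)\le1+\varepsilon$. The bound on $b$ follows from $\|c\|_1\le dQN'$. ∎

## 4. Proof of Theorem 1

Put $\eta=\varepsilon/10$. Let $\gamma_1\le\eta$ be small enough for both Theorem 4 and Proposition 8 with accuracy $\eta$, and put $\gamma=\gamma_1/2$. We may assume that $n$ is large.

In each part we choose an integer $N$ with $n\le N\le(1+\eta)n+1$, and set
$$k=\Bigl\lceil\frac{(1+2\eta)N}{(\frac12+\alpha)\log N}\Bigr\rceil,\qquad\Delta=\lfloor k^\alpha\rfloor.$$
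Both $\log(\Delta\sqrt N)$ and $\log(\Delta\sqrt k)$ equal $(\frac12+\alpha+o(1))\log N$. Hence the output of Theorem 4 or Proposition 8 can be padded with zero rows to exactly $k$ rows. Moreover, $(\Delta\sqrt k)^k\le2^{(1+3\eta)N}$.

If the output has size $2^{o(n)}$, the assumed algorithm solves it in time
$$2^{(1-\varepsilon)(1+3\eta)(1+\eta)n+o(n)}=O(2^{(1-\varepsilon/2)n}).$$
It remains to give the two encodings, each in time $O^*(2^{o(n)})$.

**(a) Set Cover.** We may assume that the budget $L$ is at most $n$. Let the columns of $B$ be the indicator vectors of all subsets of input sets, including the empty set, without repetition. There are at most $(n+1)^{n^\gamma}=2^{o(n)}$ of them.

A cover by at most $L$ input sets exists exactly when $Bx=\mathbf 1$, $\mathbf 1^{\mathsf T}x=L$ is solvable. Indeed, a cover can be shrunk to a partition and padded with empty sets. Conversely, the nonempty parts of such a partition extend to input sets.

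Apply Theorem 4 with $N=n$. The result has $\|b\|_\infty=O(\Delta k\log k)$. If the input consists of polynomially many sets of size $O(\log n)$, it has $k^{O(1)}$ columns.

**(b) CNF-SAT.** Let the formula have no empty clause and at most $\lambda n$ literal occurrences, where $2\le\lambda\le n^\gamma$. Put $\theta=\lceil4\lambda/\gamma_1\rceil$. We transform the formula in three steps.

1. Write the clauses one after another. Cut the sequence of literals into segments of length at most $\theta$, using at most $\gamma_1n/4$ cuts. For each cut inside a clause, add a fresh variable to the piece before the cut and its negation to the piece after it. Regard each segment as one constraint.

2. Replace each variable with $o>\theta$ occurrences by $\lceil o/\theta\rceil$ copies, each taking at most $\theta$ occurrences. Join the copies by a path of equality constraints. This adds at most $\gamma_1n/4$ variables and as many constraints.

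3. Let $\beta$ be the least positive integer with $\log(2\beta(\theta+2))\le\gamma_1\beta$, so that $\beta=O(\log\lambda)$. Group the Boolean variables into blocks of $\beta$ bits, padding the last block.

Each step preserves satisfiability. After the second step there are at most $(1+\gamma_1/2)n$ Boolean variables and $\gamma_1n/2+1$ constraints, and all arities and degrees are at most $\theta+2$. After the third step we may take $q=\theta+2$ and $d=\beta(\theta+2)$.

Proposition 8 therefore applies with $N=\lceil(1+\gamma_1)n\rceil$. The number of columns is $O(n2^{q\beta})=\lambda^{O(\lambda)}n=2^{o(n)}$.

For constant $\lambda$ and $\Delta=1$, the reduction takes polynomial time and gives $\ell,\|b\|_\infty=O(n)=O(k\log k)$, as claimed in the introduction. ∎

## 5. Proof of Theorem 2

### 5.1 A hard monotone function

Fix $0<\eta\le1/10$. There is a constant $d$ such that, for all large $v$, some graph $G$ on $[v]$ has maximum degree at most $d$ and satisfies:

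> any two disjoint sets of at least $\eta v$ vertices are joined by an edge.

To see this, take a random graph with edge probability $c/v$, where $c=8/\eta^2$. With probability at least $1/2-4^ve^{-2v}>0$, it has at most $cv$ edges and has the property for sets of size at least $\eta v/2$. At most $\eta v/2$ vertices have degree above $4c/\eta$. Delete all edges at these vertices.

Let $D=2^\beta$, and identify $[D]$ with $\{0,1\}^\beta$. Take a Boolean input $y_{e,\tau}$ for every edge $e$ of $G$ and every $\tau\in[D]^e$. Define
$$\Phi(y)=\bigvee_{z\in[D]^v}\ \bigwedge_{e\in E(G)}y_{e,z|_e}.$$

**Proposition 9.** *Let $v$ be large and put $\kappa=2^{d+4}v^2\beta$. If $1+\kappa\le D^\eta$, then every monotone circuit for $\Phi$ has at least $\frac12D^{(1-5\eta)v}$ gates.*

*Proof.* Put $\omega=\lfloor(1-3\eta)v\rfloor$.

**Step 1: a locally consistent parity system.** If $|S|\le\omega$, then $G-S$ has exactly one component $C(S)$ with at least $\eta v$ vertices. Two such components would contradict the property of $G$. If there were none, some union of components would have size in $[\eta v,2\eta v)$. It would have no edge to the remaining vertices of $G-S$, of which there are at least $\eta v$. By uniqueness, $C(S')\subseteq C(S)$ whenever $S\subseteq S'$ and $|S'|\le\omega$.

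We use Tseitin's parity constraints. Fix $i_0\in C(\emptyset)$. A $0/1$ labelling of the edges *satisfies* $i_0$ if the sum of the labels at $i_0$ is odd. It satisfies any other vertex if the sum there is even. No labelling satisfies all vertices, since each edge is counted twice.

Let $\Sigma_i$ be the set of labellings of the edges at $i$ that satisfy $i$. Since $i_0$ is not isolated, $1\le|\Sigma_i|\le2^d$ for all $i$.

For $|S|\le\omega$, call $\sigma\in\prod_{i\in S}\Sigma_i$ *good* if some labelling of all edges agrees with every $\sigma_i$ and violates exactly one vertex, which lies in $C(S)$. Three facts hold.

1. The empty tuple is good, by the all-zero labelling.
2. Restrictions of good tuples are good, because $C(S)$ grows as $S$ shrinks.
3. A good tuple on $S$ extends to a good tuple on every $S'\supseteq S$ with $|S'|\le\omega$. Indeed, flip the labels along a path inside $C(S)$ from the violated vertex to a vertex of $C(S')$. This changes no edge at $S$.

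**Step 2: test inputs.** A *term* is a map $\pi:S\to[D]$ with $S\subseteq[v]$ and $|S|\le\omega$. Its size is $|\pi|=|S|$. Each input variable of $\Phi$ is thus a term of size two.

A *positive test* is a uniformly random $z\in[D]^v$. It accepts $\pi$ if it extends $\pi$.

A *negative test* $\chi$ chooses $\chi_i(a)\in\Sigma_i$ uniformly and independently for all $i\in[v]$ and $a\in[D]$. It accepts $\pi$ if the tuple $(\chi_i(\pi_i))_{i\in S}$ is good.

A test accepts a family of terms if it accepts some member. Each test defines an input to $\Phi$, by setting exactly the accepted variables to $1$.

On every positive test, $\Phi=1$. On every negative test, $\Phi=0$. Otherwise there would be a $z$ for which the local labellings $\chi_i(z_i)$ agree on every edge, and together they would satisfy all vertices.

**Step 3: shortening terms.**

*Claim.* Let $|S|\le\omega$, and let $\mathcal F\subseteq[D]^S$ have more than $\kappa^{|S|}$ members. Then some proper restriction $\pi_0$ of a member satisfies
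$$\Pr[\chi\text{ accepts }\pi_0\text{ but not }\mathcal F]\le D^{-4v}.$$

Choose a maximal term $\pi_0$, with domain $S_0\subseteq S$, that is extended by at least $|\mathcal F|\kappa^{-|\pi_0|}$ members of $\mathcal F$. The empty term meets this condition. We have $S_0\ne S$, since $|\mathcal F|\kappa^{-|S|}>1$.

Let $\mathcal P$ consist of the restrictions to $S\setminus S_0$ of the members extending $\pi_0$. By maximality, any assignment to a nonempty set $T\subseteq S\setminus S_0$ is extended by at most $|\mathcal P|\kappa^{-|T|}$ members of $\mathcal P$.

Condition on any values of $(\chi_i)_{i\in S_0}$ for which $\pi_0$ is accepted. By fact 3, the resulting good tuple extends to a good tuple $\sigma$ on $S$. Fix one such $\sigma$.

Say that $\rho\in\mathcal P$ *succeeds* if $\chi_i(\rho_i)=\sigma_i$ for all $i\in S\setminus S_0$. If some $\rho$ succeeds, then $\chi$ accepts $\mathcal F$. The events $\chi_i(a)=\sigma_i$ for $i\in S\setminus S_0$ and $a\in[D]$ are independent, and each has probability at least $2^{-d}$. Every $\rho$ succeeds with the same probability $p$. Put $\mu=p|\mathcal P|$.

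Let $\Gamma$ be the sum of $\Pr[\rho\text{ and }\rho'\text{ succeed}]$ over all ordered pairs that agree in some coordinate, including the pairs $\rho=\rho'$. Grouping the pairs by their agreement set $T$ gives
$$\Gamma\le\sum_{T\ne\emptyset}|\mathcal P|^2\kappa^{-|T|}\,p^2\,2^{d|T|}\le\mu^2\bigl((1+2^d/\kappa)^v-1\bigr)\le\mu^2\,\frac{2^{d+1}v}{\kappa}.$$
By Janson's inequality [JŁR, Theorem 2.14], the probability that no $\rho$ succeeds is at most
$$\exp(-\mu^2/(2\Gamma))\le e^{-4v\beta}\le D^{-4v}.$$
This proves the claim.

Call a family *reduced* if it has at most $\kappa^{|S|}$ terms with each domain $S$. A reduced family has at most $Z=(1+\kappa)^v$ terms.

Any family of at most $Z^2$ terms can be made reduced as follows. While some domain has too many terms, apply the claim to those terms and replace one member extending $\pi_0$ by $\pi_0$. The total size of the terms decreases, so there are at most $vZ^2$ steps. No accepting positive test is lost. A negative test becomes accepting with probability at most $vZ^2D^{-4v}$.

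**Step 4: approximating the circuit.** Consider a monotone circuit for $\Phi$ with $M$ gates. Assign a reduced family to each node:

* An input variable gets its own term.
* The constant $0$ gets the empty family, and the constant $1$ gets the family consisting of the empty term.
* At an OR gate, take the union of the two incoming families and reduce it.
* At an AND gate, take all unions of compatible terms, one from each incoming family. Discard those of size greater than $\omega$, and reduce.

A positive test *errs* at a gate if the gate's operation, applied to acceptance of the two incoming families, gives $1$, but the test rejects the gate's family. This requires the test to extend a discarded union. Its probability is at most $Z^2D^{-\omega-1}$.

A negative test *errs* at a gate if that operation gives $0$, but the test accepts the gate's family. By fact 2, this can be caused only by reducing. Its probability is at most $vZ^2D^{-4v}$.

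By induction over the circuit, every positive test that never errs accepts the output family. Likewise, every negative test that never errs rejects it.

If the output family contains the empty term, then every negative test errs, by fact 1. Hence $MvZ^2D^{-4v}\ge1$.

Otherwise, a positive test accepts the output family with probability at most
$$\sum_{S\ne\emptyset}(\kappa/D)^{|S|}=(1+\kappa/D)^v-1\le\tfrac12,$$
because $4v\kappa\le\kappa^2\le D$. Hence $MZ^2D^{-\omega-1}\ge\frac12$.

In both cases $M\ge D^{\omega+1}/(2Z^2)\ge\frac12D^{(1-5\eta)v}$. ∎

### 5.2 The lower bound

Take $\eta=\min(\varepsilon,1)/10$, and put
$$N=\lfloor(1-\eta)k\log(\Delta\sqrt k)\rfloor,\qquad\beta=\lceil(3/\eta)\log N\rceil,\qquad v=\lfloor N/\beta\rfloor.$$
Then $\kappa=O(N^2)$ and $D^\eta\ge N^3$, so Proposition 9 applies for large $k$.

Consider the CSP with one constraint for each edge of $G$, allowing all $D^2$ tuples. It has arity two, constant degree and $O(N/\log N)$ constraints. Apply Proposition 8 with accuracy $\eta$. Since $N\ge k$, the resulting system has at most $k$ rows, and we pad it to exactly $k$. It has $k^{O(1)}$ columns, and $\|b\|_\infty=O(\Delta k\log k)$.

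In $\mathrm{ILP}_{A,b}$, set all inputs to $1$ except those belonging to the unknowns $x_{e,\tau}$. By Proposition 8, the remaining function is exactly $\Phi$. So every monotone circuit for $\mathrm{ILP}_{A,b}$ has at least
$$2^{(1-5\eta)(N-\beta)-1}\ge(\Delta\sqrt k)^{(1-7\eta)k}$$
gates. This proves Theorem 2(a).

### 5.3 The upper bound

We follow the discrepancy approach of [JR]. Spencer's theorem [Spe], in the form used there, says that any finite list of vectors in $[-\Delta,\Delta]^k$ has a signed sum of $\ell_\infty$-norm at most $H=O(\Delta\sqrt k)$. Pair up an even-length list of vectors in $[0,\Delta]^k$ and apply this to the differences. The list then splits into two halves of equal length whose sums differ by at most $H$.

Let $s\ge1$ be minimal with $2^s\ge\|b\|_1$, so $s=O(\log k)$. A solution uses at most $\|b\|_1$ nonzero columns, counted with multiplicity. Pad this list with zero vectors to length $2^s$, and order it by recursive halving.

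By induction from the root, each dyadic interval of length $2^j$ has sum within $H$ of $2^{j-s}b$. Indeed, a child's error is at most half its parent's error plus $H/2$. Every prefix is a union of at most $s$ dyadic intervals. Hence the sum $u$ of the first $i$ vectors satisfies
$$\|u-i2^{-s}b\|_\infty\le sH. \tag{5}$$

Form a layered graph on the pairs $(i,u)$ with $0\le i\le2^s$ and $u\in\mathbb Z^k$ satisfying (5). An arc goes to the next layer and adds either the zero vector or a column $j$ with $y_j=1$. Then $\mathrm{ILP}_{A,b}(y)=1$ exactly when $(2^s,b)$ is reachable from $(0,0)$.

Computing reachability layer by layer gives a monotone circuit with
$$O(\ell2^s)\,(2sH+1)^k=(\Delta\sqrt k)^{(1+o(1))k}$$
gates. This proves Theorem 2(b). ∎

## 6. Proof of Theorem 3

We reduce from a common generalization of the two problems. Fix constants $q,C\ge1$. An instance of *Exact-Weight CSP* has $v$ variables over $\{0,1\}^\beta$, where $\beta\le v^C$. Put $N=v\beta$. Each $q$-set $e$ of variables has a weight table $f_e$ with values in $\{0,\dots,2^{CN}\}$. The question is whether some assignment $z$ has $\sum_ef_e(z|_e)=F^*$, for a given target $F^*$. We may assume $0\le F^*\le v^q2^{CN}$.

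**Proposition 10.** *For some $\delta=\delta(q,C)>0$, Exact-Weight CSP reduces in time $2^{O(N^{1-\delta})}$ to ILP Feasibility with a $0/1$ matrix of $O(N/\log N)$ rows and $\|b\|_\infty\le N^{O(1)}$.*

*Proof.* The columns will be too dense for Theorem 4. We therefore divide the rows into groups in which every column is sparse, and apply Lemma 5 to each group.

**Blocks and primes.** Assume $N$ is large, and put $g=\lfloor v^{1/(q+3)}\rfloor=N^{\Theta(1)}$. Merge the variables into $g$ blocks, each padded to $\beta'=\lceil v/g\rceil\beta\le2N/g$ bits. Assign each $e$ to a $q$-set $X$ of blocks containing its variables. The total weight then has the form $\sum_XF_X(z|_X)$.

By Chebyshev's estimates, there is a set $\mathcal P$ of $O(N/\log N)$ primes, each of size $O(N)$, whose product exceeds $v^q2^{CN}$. Choose $s=\Theta(N/(g\log N))$, with a large enough constant that
$$gs\ge|\mathcal P|,\qquad N^{s-2}\ge s2^{\beta'}.$$
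Since $g^{q+3}\le N$, we also have $gs\ge g^{q+1}+g$. Split $\mathcal P$ into sets $\mathcal P_1,\dots,\mathcal P_g$ of size at most $s$.

**The initial system.** Form a CSP on the blocks. For each $q$-set $X$ of blocks and each $j\in[g]$, it has a constraint $(X,j)$ with scope $X$ that allows all tuples. Write down (3)–(4) for this CSP with $Q=N$.

For each $j$ and each $p\in\mathcal P_j$, add an unknown $u_p$ and the equation
$$\sum_X\sum_\tau\bigl(F_X(\tau)\bmod p\bigr)\,x_{(X,j),\tau}+p\,u_p=(F^*\bmod p)+p\,g^q. \tag{6}$$
By Lemma 7, a solution of (3)–(4) describes one assignment. The double sum in (6) is then less than $pg^q$. So (6) has a solution $u_p\in\mathbb N$ exactly when the total weight is congruent to $F^*$ modulo $p$. By the Chinese remainder theorem, the whole system $Bx=c$ is equivalent to the input instance. Its entries are nonnegative and at most $N^{O(1)}$.

Divide the rows into $s$ groups. Group $i$ receives:

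* the $i$-th equation of (4) for each block;
* equation (6) for the $i$-th prime of each $\mathcal P_j$, where it exists;
* at most $g$ of the equations (3), of which there are at most $g^{q+1}+g$ in total.

Each group has at most $3g$ rows. Each column has at most $q+2$ nonzero entries in each group.

**Splitting into digits.** Put $R=\lfloor g^{1/4}\rfloor$. Write $B=\sum_{j<\nu}R^jB_j$, where $\nu=O(1)$ and each $B_j$ has entries in $\{0,\dots,R-1\}$. Introduce vectors of unknowns $\xi_j,\bar\xi_j$ for $1\le j<\nu$, and put $\xi_\nu=\bar\xi_0=0$. Replace $Bx=c$ by
$$B_jx+R\xi_{j+1}+\bar\xi_j=c\quad(0\le j<\nu),\qquad\xi_j+\bar\xi_j=c\quad(1\le j<\nu).$$
These equations force $\xi_j=\sum_{i\ge j}R^{i-j}B_ix$ and $Bx=c$. Conversely, if $Bx=c$, these vectors $\xi_j$ lie between $0$ and $c$, and so they give a solution.

Keep each new row in the group of the row it came from. Now each group has $O(g)$ rows, each column has $O(1)$ nonzero entries in each group, and all coefficients lie in $\{0,\dots,R\}$.

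No column is zero, so in every solution the unknowns sum to at most $L$, the sum of all right-hand sides. Add one slack unknown and require the sum of all unknowns to equal $L=N^{O(1)}$.

**Reducing to a $0/1$ matrix.** Apply Lemma 5 to each group, with $\Delta=1$, $h=6\nu g$ and $w=O(1)$. Each application has inner dimension $O(g^{3/4}\log^2g)=O(g)$. Arrange the matrices $W$ block-diagonally, and stack the matrices $U$ and the matrices $E$.

Lemma 6 now gives an equivalent $0/1$ system with $O(sg)=O(N/\log N)$ rows and right-hand sides at most $N^{O(1)}$. All steps take time $2^{O(N/g)}$, which is $2^{O(N^{1-\delta})}$ for a suitable $\delta>0$. ∎

By Proposition 10, a $2^{o(k\log k)}|I|^{O(1)}$-time algorithm for $0/1$ matrices solves Exact-Weight CSP in time $2^{o(N)}$.

For Clique on a $v\times v$ grid, take $q=2$ and $\beta=\lceil\log v\rceil$, and map $\{0,1\}^\beta$ onto each row. Give weight $1$ to nonadjacent pairs and weight $0$ to adjacent pairs, and use target $0$. Here $N=O(v\log v)$.

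For Subset Sum with numbers $a_1,\dots,a_n$, take $q=\beta=1$ and $f_i(z_i)=a_iz_i$. Here $N=n$. This proves Theorem 3. ∎

## References

[ABHS] A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. SODA 2019.

[ALW] A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. ESA 2014.

[Beh] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.

[CDL+] M. Cygan et al. On problems as hard as CNF-SAT. *ACM Trans. Algorithms* 12, 2016.

[Cla] Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript, October 2026.

[CMZ] L. Chen, Y. Mao, G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587.

[DDH+] D. Dadush, A. Dürr, T. Hamm, J. Schmidt, K. Węgrzycki. A simple algorithm for counting solutions to integer programs. arXiv:2610.19200.

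[dRV] S. F. de Rezende, M. Vinyals. Lifting with colourful sunflowers. CCC 2025.

[EW] F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. SODA 2018.

[GGKS] A. Garg, M. Göös, P. Kamath, D. Sokolov. Monotone circuit lower bounds from resolution. STOC 2018.

[JŁR] S. Janson, T. Łuczak, A. Ruciński. *Random Graphs*. Wiley, 2000.

[JR] K. Jansen, L. Rohwedder. On integer programming, discrepancy, and convolution. *Math. Oper. Res.* 48, 2023. arXiv:1803.04744.

[KPW] D. Knop, M. Pilipczuk, M. Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. STACS 2019. arXiv:1811.01296.

[KT] R. Krauthgamer, O. Trabelsi. The Set Cover Conjecture and Subgraph Isomorphism with a tree pattern. STACS 2019.

[LMS] D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47, 2018.

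[Mol] H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.

[Ope] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

[Raz] A. A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. *Dokl. Akad. Nauk SSSR* 281, 1985.

[Ros] B. Rossman. The monotone complexity of $k$-clique on random graphs. *SIAM J. Comput.* 43, 2014.

[Spe] J. Spencer. Six standard deviations suffice. *Trans. Amer. Math. Soc.* 289, 1985.

[Sze] S. Szeider. After ETH: the $k\times k$ Clique Hypothesis. Preprint, 2026. Cited as presented in [Mol].
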